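\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notations}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Real}{Real}

\begin{document}

\title[Strata in arbitrary codimension]{Strata of discriminantal arrangements\\ in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
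We prove a sharp gap theorem for the multiplicities of strata of discriminantal arrangements in every codimension. In codimension two we characterize geometrically the strata of each multiplicity, find the growth exponent of the maximal number of triple strata, and prove a universality theorem. As an application, we show that the intersection lattice of a discriminantal arrangement does not determine the fundamental group of its complement.
\end{abstract}

\maketitle

\section{Introduction}

Discriminantal arrangements were defined by Manin and Schechtman \cite{MS} in 1989 as higher analogues of the braid arrangement; an equivalent object had been studied by Crapo \cite{Cr}. Given $n$ hyperplanes $\A$ in general position in $\CC^k$, the parallel translates of $\A$ which are not in general position fill $\binom n{k+1}$ hyperplanes of $\CC^n$. These form the arrangement $\B(n,k,\A)$. Its combinatorics depends on $\A$ (Falk \cite{Fa}). For $\A$ in a Zariski open set, whose members are called \emph{very generic}, the intersection lattice was conjectured by Bayer and Brandt \cite{BB} and determined by Athanasiadis \cite{At}.

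For arbitrary $\A$, the main theorem of Libgober and Settepanella \cite{LS} describes the triples of hyperplanes of $\B(n,k,\A)$ meeting in codimension two, by a dependency condition on the trace of $\A$ at infinity. It also asserts a gap: apart from the obvious strata of multiplicity $k+2$, codimension two strata have multiplicity at most $3$. Das, Saito and Settepanella \cite[Section 5]{DSS} showed that this assertion fails for $k=5$. They proved that a codimension two stratum involving all $n$ hyperplanes of $\A$ has multiplicity at most $n/(n-k-1)$, and that this value occurs when it is an integer. In higher codimension there are criteria for the existence of non-very generic strata \cite{SY,Sa} and inequalities for the minimal ones \cite{DSS}.

The aim of this paper is to establish the sharp gap theorem for all strata, in every codimension $c$. The obvious strata, along which $k+c$ of the translates have a common point, have multiplicity $\binom{k+c}{c-1}$. Our main result (Theorem \ref{main}) shows that the largest multiplicity which any other stratum of codimension $c$ can have is exactly
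\[
F(k,c)=\binom{k+c-1}{c-2}+\omega(k+c-1,c).
\]
Here $\omega$ is the extremal function of the orchard problem in $\PP^{c-1}$ (see subsection \ref{orchardsec}). Its exact values are not known in general, but
\[
\frac1c\binom{k+c-2}{c-1}\le \omega(k+c-1,c)\le\frac1c\binom{k+c-1}{c-1},
\]
and this determines $F(k,c)$ up to a factor tending to $1$ as $k+c\to\infty$. In particular, for fixed $c$ and large $k$ the second largest multiplicity is asymptotically $1/c$ of the largest. The case $F(k,2)=\lfloor (k+3)/2\rfloor$ is in substance contained in \cite{DSS}; to our knowledge the cases $c\ge3$ are new. The same theorem extends the dependency criterion of \cite{LS} to all multiplicities. It also implies that every central arrangement occurs transversally to some stratum (Corollary \ref{local}), whereas for very generic $\A$ one only finds products of smaller discriminantal arrangements (cf.\ \cite{SaY}).

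Next we consider the problem, raised in \cite[Section 3.1]{LS}, of how many codimension two strata of multiplicity $3$ there can be. For each fixed $k\ge 3$ the maximum is $n^{k+1+o(1)}$ (Theorem \ref{count}). This settles the exponent. A factor $n^{\varepsilon}$, or $\log n$ if $k=3,4$, remains between our two bounds.

Finally we study how $\A$ can vary when the strata are prescribed. For $k=2$ the codimension two strata do not depend on $\A$ \cite{LS}. We show that for each $k\ge3$ the loci on which they are constant are as complicated as realization spaces of arbitrary line arrangements (Theorem \ref{universal}). Combining this with the Gale transform and Rybnikov's example \cite{Ry}, we obtain two arrangements $\B(26,23,\A)$ and $\B(26,23,\A')$ with isomorphic intersection lattices whose complements have non-isomorphic fundamental groups (Theorem \ref{pi1}).

The paper is organized as follows. Section \ref{prelim} translates strata into spaces of linear relations and collects the tools we need. Section \ref{mainsec} contains the main theorem and the count of triple strata. Section \ref{univsec} treats universality and the Gale transform, and Section \ref{pisec} the fundamental groups.

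\section{Preliminaries}\label{prelim}

\subsection{Discriminantal arrangements}
Throughout, $n>k\ge2$, $[n]=\{1,\dots,n\}$ and $d=k+1$. Let $\A$ be a general position arrangement of $n$ hyperplanes in $\CC^k$, and let $\alpha_1,\dots,\alpha_n\in V=(\CC^k)^*$ be the linear parts of their equations. Any $k$ of the $\alpha_i$ are independent, and every family with this property comes from some $\A$. The \emph{trace at infinity} $\A_\infty$ consists of the hyperplanes $H_{\infty,i}=\{\alpha_i=0\}$ of $\PP^{k-1}$. For $I\subset[n]$ we write $\spn I$ for the span of the $\alpha_i$, $i\in I$.

A point $x\in\CC^n$ represents the translate $\{\alpha_i=x_i\}_{i\in[n]}$ of $\A$. In the dual space consider the $(n-k)$-dimensional space of relations
\[
R(\A)=\Big\{\rho\in\CC^n : \sum_i\rho_i\alpha_i=0\Big\}.
\]
The \emph{weight} of a vector is the number of its non-zero coordinates. Non-zero relations have weight at least $d$. For each $K\subset [n]$ with $|K|=d$ there is a relation $\rho_K$ with support $K$, unique up to a scalar. The translates indexed by $K$ have a common point if and only if $x$ lies in the hyperplane $D_K=\{\rho_K\cdot x=0\}$. The hyperplanes $D_K$ form $\B(n,k,\A)$. For $|J|\ge d$ we put $D_J=\bigcap_{K\subset J}D_K$.

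We identify a stratum with its closure $X$, which is an intersection of hyperplanes $D_K$. Its \emph{multiplicity} is the number of $D_K$ containing $X$. These hyperplanes induce the \emph{transversal arrangement} in $\CC^n/X$.

\subsection{Strata and spaces of relations}\label{relsec}
For a subspace $C\subset\CC^n$, let $\supp C$ be the set of coordinates which do not vanish identically on $C$.

\begin{definition}
A subspace $C\subset \CC^n$ is \textbf{admissible} if all its non-zero vectors have weight at least $d$. A line in $C$ spanned by a vector of weight $d$ is \textbf{minimal}, and $\mu(C)$ denotes the number of minimal lines.
\end{definition}

The map $X\mapsto X^\perp$ is a bijection from the strata of codimension $c$ to the $c$-dimensional subspaces of $R(\A)$ spanned by minimal lines. The multiplicity of $X$ is $\mu(X^\perp)$.

Let $C$ be admissible of dimension $c\ge1$. Any $c-1$ coordinates vanish on some non-zero vector of $C$, so $|\supp C|\ge k+c$ (the Singleton bound). We call $C$ \textbf{tight} if equality holds. In that case each $(c-1)$-subset of $\supp C$ vanishes on exactly one line of $C$, since otherwise a non-zero vector would have $c$ zeros in $\supp C$. Hence
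\begin{equation}\label{tight}
\mu(C)=\binom{k+c}{c-1}\qquad\text{if $C$ is tight.}
\end{equation}
The relations supported in $J$ form the space $D_J^\perp$, of dimension $|J|-k$. So the tight $c$-dimensional subspaces of $R(\A)$ are exactly the $D_J^\perp$ with $|J|=k+c$.

The coordinates restrict to vectors $v_1,\dots,v_n$ spanning $C^*$. Conversely, a spanning family $v_1,\dots,v_n$ of a $c$-dimensional space defines the subspace $C=\{(f(v_1),\dots,f(v_n)) : f \text{ linear}\}$. Suppose that exactly $d+s$ of the $v_i$ are non-zero. Then $C$ is admissible if and only if no hyperplane contains more than $s$ of the non-zero $v_i$, and in this case $\mu(C)$ is the number of hyperplanes containing exactly $s$ of them.

The next lemma is the familiar fact that, over an infinite field, a linear code extends to a maximum distance separable one. See \cite{LiY} for finite fields, and \cite{Sa} for the relation between discriminantal arrangements and codes.

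\begin{lemma}\label{extend}
Every admissible $C\subset\CC^n$ is contained in $R(\A)$ for some general position arrangement $\A$ in $\CC^k$.
\end{lemma}

\begin{proof}
Any $k$ standard basis vectors of $\CC^n$ are independent modulo $C$. Hence their images under a generic linear map $\CC^n/C\to V$ are independent. Let $\alpha_i$ be the image of the $i$-th basis vector.
\end{proof}

We shall also use Rado's theorem \cite{Ra} in the following form. If $\Lambda_1,\dots,\Lambda_p$ are subspaces of a complex vector space and, for every $q$, any $q$ of them span a space of dimension at least $q$, then generic vectors $u_i\in\Lambda_i$ are independent.

\subsection{Orchard numbers}\label{orchardsec}
Let $M>c\ge2$. An \emph{orchard} is a family of $M$ vectors in $\CC^c$ such that any $c-1$ are independent and no $c+1$ lie in a linear hyperplane. Let $\omega(M,c)$ be the maximum, over all orchards, of the number of linear hyperplanes containing $c$ of the vectors. Thus $\omega(M,2)=\lfloor M/2\rfloor$, and $\omega(M,3)$ is the maximal number of collinear triples among $M$ points of $\PP^2$ with no four on a line. The lower bound below is the classical construction from the group law on a singular curve (cf.\ \cite{GT,LSw}).

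\begin{lemma}\label{orchard}
$\frac1c\binom{M-1}{c-1}\le\omega(M,c)\le\frac1c\binom M{c-1}$.
\end{lemma}

\begin{proof}
Any $c-1$ vectors of an orchard lie in only one hyperplane, which gives the upper bound.

Some $M$-th root of unity $\lambda$ is the product of at least $\frac1M\binom Mc=\frac1c\binom{M-1}{c-1}$ of the $c$-element sets of $M$-th roots of unity. Consider the vectors
\[
v(z)=(z,z^2,\dots,z^{c-1},\,z^c+(-1)^c\lambda),\qquad z^M=1 .
\]
Any $c-1$ of them are independent by the Vandermonde determinant. A non-zero linear form evaluated on $v(z)$ is a non-zero polynomial of degree at most $c$, so they form an orchard. If $z_1\cdots z_c=\lambda$, then $\prod(z-z_i)$ is such a polynomial, so $v(z_1),\dots,v(z_c)$ lie in a hyperplane.
\end{proof}

\section{Multiplicities of strata}\label{mainsec}

We begin with codimension two, where the strata can be read off from $\A_\infty$, and then pass to arbitrary codimension.

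\begin{notation}
Let $m\ge3$, $s\ge1$ and $c\ge 2$.
\begin{itemize}
\item A \emph{system of type $(m,s)$} is a collection $(T;B_1,\dots,B_m)$ of pairwise disjoint subsets of $[n]$ with $|B_j|=s$ and $|T|=d-(m-1)s$. The \emph{blocks} $B_j$ are unordered.
\item Given a system, $K_j=T\cup\bigcup_{i\ne j}B_i$, so that $|K_j|=d$.
\item $F(k,c)=\binom{k+c-1}{c-2}+\omega(k+c-1,c)$.
\end{itemize}
\end{notation}

\begin{lemma}\label{criterion}
a) Any $m\ge3$ distinct hyperplanes of $\B(n,k,\A)$ through a codimension two stratum $X$ are the hyperplanes $D_{K_j}$ of a unique system. Its blocks have cardinality $s=|\supp X^\perp|-d$.

b) A system of type $(m,s)$ satisfies $\codim\bigcap_jD_{K_j}=2$ if and only if there are non-zero vectors $y_j\in\spn{T\cup B_j}/\spn T$, $j=1,\dots,m$, which span a space of dimension at most $m-2$.
\end{lemma}

\begin{definition}
A system is \textbf{dependent} if it satisfies the condition in b). A dependent system is \textbf{maximal} if no $s$-subset of $T$ can be turned into an additional block so that the resulting system is dependent.
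\end{definition}

Geometrically, we restrict $\A_\infty$ to $\bigcap_{i\in T}H_{\infty,i}\simeq\PP^{(m-1)s-2}$ and intersect the $s$ hyperplanes of each block. The system is dependent if one can pass a hyperplane through each of the $m$ resulting subspaces so that these hyperplanes meet in codimension at most $m-2$. For $m=3$ the three hyperplanes coincide, and we recover the dependency of \cite{LS}. Systems with $s=1$ are always dependent, since then $\dim V/\spn T=m-2$.

\begin{example}
For $k=5$ and type $(4,2)$, dependency means that the four lines $\PP\spn{B_j}$ in $\PP(V)=\PP^4$ have a common transversal. In the multiplicity four example of \cite{DSS}, $\alpha_1,\dots,\alpha_5$ is the standard basis and
\[
\alpha_6=(1,1,1,1,1),\quad \alpha_7=(2,-2,3,-1,1),\quad \alpha_8=(3,-1,2,-2,1).
\]
The transversal is spanned by $y_1=\alpha_1+\alpha_2$ and $y_2=\alpha_3+\alpha_4$, since $\alpha_6-\alpha_5=y_1+y_2$ and $\alpha_8-\alpha_7=y_1-y_2$.
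\end{example}

\begin{proof}[\textbf{Proof of Lemma \ref{criterion}}]
a) (Cf.\ the proof of \cite[Theorem 5.1]{DSS}.) Let the hyperplanes be $D_{K_1},\dots,D_{K_m}$ and put $S=\supp X^\perp$. Any two of the $\rho_{K_j}$ span $X^\perp$, so $K_i\cup K_j=S$ for $i\neq j$. Thus the sets $B_j=S\setminus K_j$ are pairwise disjoint. Together with $T=\bigcap K_j$ they form the required system, and no other choice is possible.

b) Suppose that the $\rho_{K_j}$ span a plane $C$. The projection of $C$ to the coordinates in $B_j$ kills $\rho_{K_j}$ but not $\rho_{K_i}$ for $i\ne j$. So its image is a line, spanned by some $(u_i)_{i\in B_j}$. Let $y_j$ be the class of $\sum_{i\in B_j}u_i\alpha_i$ modulo $\spn T$. It is non-zero because $|T\cup B_j|\le k$. Each $\rho\in C$ gives a linear relation among the $y_j$. This relation is trivial only if $\rho$ is supported in $T$, that is, only if $\rho=0$. So the $y_j$ span at most $m-2$ dimensions.

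Conversely, let $y_j$ be as in the statement, represented by $\sum_{i\in B_j}u_i\alpha_i$. Choose a plane $P\subset\CC^m$ of relations $\sum\lambda_jy_j=0$. Each $\lambda\in P$ determines a unique $\rho(\lambda)\in R(\A)$ supported in $T\cup\bigcup B_j$ with $\rho(\lambda)_i=\lambda_ju_i$ for $i\in B_j$. The map $\lambda\mapsto\rho(\lambda)$ is linear and injective. For each $j$ there is a non-zero $\lambda\in P$ with $\lambda_j=0$. Then $\rho(\lambda)$ is supported in $K_j$, hence proportional to $\rho_{K_j}$. So all the $\rho_{K_j}$ lie in the plane $\rho(P)$.
\end{proof}

The next two lemmas give the gap. The double counting in the first is the one used for the Johnson bound in coding theory.

\begin{lemma}\label{upper}
If $C$ is admissible, of dimension $c\ge2$ and not tight, then $\mu(C)\le F(k,c)$.
\end{lemma}

\begin{proof}
Put $S=\supp C$ and $|S|=d+s$. Since $C$ is not tight, $s\ge c$. Each minimal line has exactly $s$ zeros in $S$. We use induction on $c$.

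If $c=2$, the zero sets in $S$ of distinct lines are disjoint. Hence $\mu(C)\le (d+s)/s\le 1+d/2$, and so $\mu(C)\le1+\lfloor d/2\rfloor=F(k,2)$.

Let $c\ge3$, and put $M=k+c-1$.

\emph{Case 1: $C$ contains a tight subspace $C'$ of dimension $c-1$.} Its support $J$ has $M$ elements, and $\mu(C')=\binom M{c-2}$ by (\ref{tight}). We must show that the number $\nu$ of minimal lines outside $C'$ is at most $\omega(M,c)$.

A coordinate in $S\setminus J$ has kernel $C'$ on $C$. Hence all $s$ zeros in $S$ of a minimal line outside $C'$ belong to $J$. A non-zero vector of $C'$ has at most $M-d=c-2$ zeros in $J$. Hence any $c-1$ of the vectors $v_i\in C^*$, $i\in J$, are independent, even after restriction to $C'$. Thus the $\nu$ lines give $\nu$ distinct hyperplanes of $C^*$, each containing $s$ of these $M$ vectors, and no two of the hyperplanes share $c-1$ of the vectors.

If $s=c$, then $(v_i)_{i\in J}$ is an orchard by admissibility, so $\nu\le\omega(M,c)$. If $s\ge c+1$, then
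\[
\nu\le\binom M{c-1}\Big/\binom{c+1}{c-1}
=\frac{2(k+c-1)}{k(c+1)}\cdot\frac1c\binom{M-1}{c-1}\le\omega(M,c).
\]
The last step uses Lemma \ref{orchard} and $k(c+1)-2(k+c-1)=(k-2)(c-1)\ge0$.

\emph{Case 2: $C$ contains no tight subspace of dimension $c-1$.} For $i\in S$, the induction hypothesis applies to $C_i=\{\rho\in C:\rho_i=0\}$. Each minimal line lies in exactly $s$ of the $C_i$. Therefore
\[
\mu(C)=\frac1s\sum_{i\in S}\mu(C_i)\le\frac{d+s}s\,F(k,c-1)\le\frac{d+c}c\,F(k,c-1).
\]
Put $b=\binom{M-1}{c-2}$. Lemma \ref{orchard} gives
\begin{align}
F(k,c-1)&\le\binom{M-1}{c-3}+\frac1{c-1}\binom{M-1}{c-2}=b\Big(\frac{c-2}d+\frac1{c-1}\Big),\notag\\
F(k,c)&\ge\binom M{c-2}+\frac1c\binom{M-1}{c-1}=b\Big(1+\frac{c-2}d+\frac{d-1}{c(c-1)}\Big).\label{Flow}
\end{align}
Consequently
\[
F(k,c)-\frac{d+c}cF(k,c-1)\ge b\Big(\frac2c-\frac1{c-1}-\frac1{c(c-1)}\Big)=\frac{b\,(c-3)}{c(c-1)}\ge0 .\qedhere
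\]
\end{proof}

\begin{lemma}\label{sharp}
If $c\ge2$ and $n\ge k+c+1$, there is an admissible subspace $C\subset \CC^n$ of dimension $c$ which is not tight, is spanned by minimal lines, and has $\mu(C)=F(k,c)$.
\end{lemma}

\begin{proof}
Let $M=k+c-1$ and let $v_1,\dots,v_M\in\CC^c$ be an orchard attaining $\omega(M,c)$. Choose $u$ outside all hyperplanes spanned by $c-1$ of these vectors. Put $v_{M+1}=v_{M+2}=u$ and $v_i=0$ for $i>M+2$, and let $C$ be the corresponding subspace. There are $d+c$ non-zero vectors.

A hyperplane containing $u$ contains at most $c-2$ of $v_1,\dots,v_M$, hence at most $c$ of the non-zero vectors. Equality holds for exactly $\binom M{c-2}$ such hyperplanes. A hyperplane missing $u$ also contains at most $c$ of them, with equality for exactly $\omega(M,c)$ hyperplanes. So $C$ is admissible and not tight, and $\mu(C)=F(k,c)$.

The minimal lines of the first kind span the $(c-1)$-dimensional space of forms vanishing at $u$, as one sees using the basis $u,v_1,\dots,v_{c-1}$. Since $\omega(M,c)\ge1$, the minimal lines span $C$.
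\end{proof}

We can now state and prove the main result.

\begin{theorem}\label{main}
Let $k\ge2$, $c\ge2$ and $n\ge k+c+1$, and let $\A$ range over the general position arrangements of $n$ hyperplanes in $\CC^k$.

1. The $\binom n{k+c}$ strata $D_J$, $|J|=k+c$, have codimension $c$ and multiplicity $\binom{k+c}{c-1}$. Every other codimension $c$ stratum of $\B(n,k,\A)$ has multiplicity at most
\[
F(k,c)\le\binom{k+c-1}{c-2}+\frac1c\binom{k+c-1}{c-1},
\]
and for some $\A$ one of them has multiplicity exactly $F(k,c)$.

2. A subspace $X\subset\CC^n$ of codimension $c$ is a stratum of $\B(n,k,\A)$ for some $\A$ if and only if $X^\perp$ is admissible and spanned by minimal lines.

3. For every $\A$ and $m\ge3$, the assignment $(T;B_1,\dots,B_m)\mapsto\bigcap_j D_{K_j}$ is a bijection between

a) the maximal dependent systems with $m$ blocks, and

b) the codimension two strata of multiplicity $m$.

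4. For $m\ge 3$ and $s\ge2$, a maximal dependent system of type $(m,s)$ exists for some $\A$ if and only if $(m-1)s\le k+1$ and $s\le n-k-1$. The multiplicities which occur in codimension two are exactly $2,3,\dots,\lfloor (k+3)/2\rfloor$ and $k+2$.
\end{theorem}

\begin{proof}
Part 2 follows from Lemma \ref{extend} and the description of strata in subsection \ref{relsec}.

The strata $D_J$ are those for which $X^\perp$ is tight. So the multiplicities and bounds in part 1 follow from (\ref{tight}) and Lemmas \ref{upper} and \ref{orchard}. The value $F(k,c)$ is attained by Lemma \ref{sharp} and part 2.

By Lemma \ref{criterion}, dependent systems with $m$ blocks correspond bijectively to sets of $m$ hyperplanes through a codimension two stratum $X$. Adding a further hyperplane $D_K\supset X$ amounts to adding the block $\supp X^\perp\setminus K\subset T$. So a system is maximal exactly when it accounts for all hyperplanes through $X$. This proves part 3.

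A system of type $(m,s)$ has $|T|=d-(m-1)s\ge0$ and uses $d+s\le n$ indices, so the conditions in part 4 are necessary. Assume that they hold, allowing now also $m=2$. Choose disjoint sets $T,B_1,\dots,B_m$ of the required sizes and $m+|T|$ pairwise independent vectors in $\CC^2$. Assign one of these vectors to all indices of each block, one to each index of $T$, and $0$ to the remaining indices. The resulting plane $C$ is admissible. Since $s\ge2$, it has exactly $m$ minimal lines, whose supports are $K_1,\dots,K_m$. By part 2 it defines a stratum for some $\A$. Taking $s=2$ gives all multiplicities from $2$ to $\lfloor (k+3)/2\rfloor=F(k,2)$, and part 1 excludes all others except $k+2$.
\end{proof}

\begin{corollary}\label{local}
Every essential central arrangement of $m\ge3$ hyperplanes in $\CC^c$ is linearly isomorphic to the transversal arrangement of a stratum of some $\B(cm,\,cm-c-1,\,\A)$.
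\end{corollary}

\begin{proof}
Choose $c$ generic vectors in each of the $m$ hyperplanes. By Rado's theorem, any $c-1$ of these $cm$ vectors are independent, and so are any $c$ which were not all chosen in the same hyperplane. Hence a hyperplane of $\CC^c$ contains at most $c$ of the vectors, with equality exactly for the $m$ given ones. For $d=cm-c$, the corresponding subspace $C\simeq(\CC^c)^*$ is therefore admissible, and its minimal lines are spanned by the equations of the given hyperplanes. They span $C$ because the arrangement is essential. Now apply Theorem \ref{main}(2).
\end{proof}

\begin{remark}
The two estimates for $F(k,c)$ given by Lemma \ref{orchard} differ by $b/c$, where $b=\binom{k+c-2}{c-2}$. By (\ref{Flow}), their ratio is at most $1+c/(c^2+k)$. The upper estimate can be attained for $c>2$. The nine flexes of a smooth cubic give $\omega(9,3)=12$, so for $k=7$ the two largest multiplicities in codimension three are $45$ and $21$.
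\end{remark}

\subsection{Numerology of codimension two strata}
For $k\ge3$, let $\tau(n,k)$ be the maximum over $\A$ of the number of codimension two strata of multiplicity $3$. Let $\tau^+(n,k)$ be the corresponding maximum for codimension two strata of multiplicity different from $2$ and $k+2$.

We use the following case of the theorem of Solymosi and Tao \cite[Theorem 2.1]{ST}. Let $P$ be a finite set of points and $\mathcal F$ a finite set of $e$-dimensional affine subspaces in $\RR^{2e}$. Let $I\subset P\times \mathcal F$ be a set of incident pairs, such that two subspaces paired with the same point meet only at that point. Then for every $\varepsilon>0$,
\begin{equation}\label{incidence}
|I|\le A_{e,\varepsilon}|P|^{2/3+\varepsilon}|\mathcal F|^{2/3}+\tfrac32|P|+\tfrac32|\mathcal F| .
\end{equation}
For complex lines in $\CC^2$ one has $|I|=O(|P|^{2/3}|\mathcal F|^{2/3}+|P|+|\mathcal F|)$, by T\'oth \cite{To} and Zahl \cite{Za}.

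\begin{theorem}\label{count}
Fix $k\ge3$ and $\varepsilon>0$. As $n\to\infty$,
\[
\frac{1-o(1)}{48\,(k-3)!}\;n^{k+1}\le\tau(n,k)\le\tau^+(n,k)=O(n^{k+1+\varepsilon}).
\]
For $k=3,4$ one has $\tau^+(n,k)=O(n^{k+1}\log n)$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} Index the hyperplanes by the $n$-th roots of unity, and put $\alpha_z=(1,z,\dots,z^{k-1})$. For each $n$-th root of unity $\lambda$ there are at least $h=\lceil n/2\rceil-1$ pairs $\{z,w\}$ with $z\ne w$ and $zw=\lambda$, and these pairs are disjoint. Let $S$ consist of three of the pairs and of one element from each of $k-3$ others. Then $|S|=k+3$.

By Lagrange interpolation, $\sum_{z\in S}q(z)/\prod_{w\in S\setminus z}(z-w)=0$ for every polynomial $q$ of degree at most $k+1$. Hence the vectors
\[
\Big(\frac{p(z)}{\prod_{w\in S\setminus z}(z-w)}\Big)_{z\in S},\qquad p\in\operatorname{span}(z,\,z^2+\lambda),
\]
extended by zero, form a plane in $R(\A)$. Such a vector has weight $k+1$ exactly when $p\neq 0$ has two distinct roots in $S$. These roots have product $\lambda$, so they form one of the three chosen pairs; conversely each of the three pairs arises. We obtain a stratum of multiplicity $3$. It determines $S$ and the three pairs, hence $\lambda$. Thus $\tau(n,k)\ge n\binom h3\binom{h-3}{k-3}2^{k-3}$, which is the stated bound.

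\emph{Upper bound.} By Lemma \ref{criterion}, each stratum counted by $\tau^+$ is determined by a dependent system of type $(3,s)$ with $2\le s\le (k+1)/2$. Fix $s$ and $T$. There are at most $n^{k+1-2s}$ choices of $T$, so it suffices to show that $O(n^{2s+\varepsilon})$ dependent systems have the given $s$ and $T$.

The $\alpha_i$, $i\notin T$, give points of $\PP(V/\spn T)=\PP^{2s-2}$, any $2s-1$ of which are independent. Each $s$-subset $B\subset [n]\setminus T$ spans a subspace $\Pi_B\simeq\PP^{s-1}$. Say that a point $y$ is \emph{paired} with $B$ if it is a combination of the $\alpha_i$, $i\in B$, with all coefficients non-zero. Let $r(y)$ be the number of such $B$.

If $y$ is paired with $B\ne B'$, there is a non-trivial relation modulo $\spn T$ supported in $B\cup B'$. So $B$ and $B'$ are disjoint and $\Pi_B\cap\Pi_{B'}=\{y\}$. In particular $r(y)\le n$. Conversely, if $B$ and $B'$ are disjoint, the common point of $\Pi_B$ and $\Pi_{B'}$ is paired with both, because the corresponding relation must involve all $2s$ indices. A system $(T;B_1,B_2,B_3)$ is dependent exactly when the $\Pi_{B_j}$ have a common point. So the number we want is $\sum_y\binom{r(y)}3$.

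For $r\ge3$ let $P_r=\{y:r(y)\ge r\}$. This set has at most $n^{2s}$ points. Choose an affine chart $\CC^{2s-2}=\RR^{4s-4}$ containing it, and apply (\ref{incidence}) to $P_r$ and the at most $n^s$ subspaces $\Pi_B$ which meet the chart. Since $|I|\ge r|P_r|$ and $r-\frac32\ge \frac r2$, we obtain for every $\delta>0$
\[
|P_r|=O\big(n^{2s+\delta}r^{-3}+n^sr^{-1}\big).
\]
Summing $(2r)^3|P_r|$ over $r=3\cdot2^j\le n$ gives
\[
\sum_y\binom{r(y)}3=O\big(n^{2s+\delta}\log n+n^{s+2}\big),
\]
which suffices because $s\ge2$. If $k=3,4$, then $s=2$ and the $\Pi_B$ are lines in $\PP^2$. The theorem of T\'oth and Zahl, together with $|P_r|\le n^4$ for bounded $r$, then allows $\delta=0$.
\end{proof}

\section{Prescribed codimension two strata and the Gale transform}\label{univsec}

\subsection{Universality}
Let $\LL=(\ell_1,\dots,\ell_N)$, $N\ge3$, be distinct lines in $\PP^2$. Let $\Real(\LL)$ be the variety of $N$-tuples of distinct lines having the same concurrent triples as $\LL$. Fix $k\ge3$ and put
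\[
n=2N+k-3,\qquad E_j=\{2j-1,2j\}\ \ (1\le j\le N),\qquad T_0=\{2N+1,\dots,n\}.
\]
We regard $\A_\infty$ as an $n$-tuple of points of $\PP(V)$. We normalize it by requiring the $\alpha_i$, $i\in T_0$, to be a fixed basis of a fixed subspace $\Lambda_0$ of dimension $k-3$, and we identify $\PP(V/\Lambda_0)$ with $\PP^2$.

Let $\Sigma_k(\LL)$ be the set of normalized general position arrangements $\A_\infty$ whose dependent systems of type $(3,s)$, $s\ge2$, are exactly the systems $(T_0;E_{j_1},E_{j_2},E_{j_3})$ with $\ell_{j_1},\ell_{j_2},\ell_{j_3}$ concurrent. By Lemma \ref{criterion}, prescribing these systems is the same as prescribing which hyperplanes $D_K$ pass through each codimension two stratum.

\begin{theorem}\label{universal}
For every $k\ge3$ and every $\LL$, the set $\Sigma_k(\LL)$ is a Zariski open subset of a locally trivial bundle over $\Real(\LL)$ with fiber $(\PP^{k-2})^{2N}$, and it meets every fiber.
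\end{theorem}

\begin{proof}
A point of $\Real(\LL)$ is an $N$-tuple of hyperplanes $\Lambda_1,\dots,\Lambda_N\subset V$ containing $\Lambda_0$. Consider the bundle whose fiber consists of all choices of $[\alpha_i]\in\PP(\Lambda_j)$ for $i\in E_j$, $1\le j\le N$. When the $\alpha_i$ are in general position, $\Lambda_j=\spn{T_0\cup E_j}$, and $(T_0;E_{j_1},E_{j_2},E_{j_3})$ is dependent if and only if the three corresponding lines are concurrent. So $\Sigma_k(\LL)$ is the subset of this bundle where the $\alpha_i$ are in general position and no system of type $(3,s)$, $s\ge2$, of any other form is dependent. These are open conditions.

It remains to show that they can be satisfied in a given fiber. Put $\Lambda(i)=\Lambda_j$ for $i\in E_j$ and $\Lambda(i)=\Lambda_0$ for $i\in T_0$, and let every $\alpha_i$ vary in $\Lambda(i)$. The normalization can be restored afterwards by an automorphism of $V$ which preserves $\Lambda_0$ and acts trivially on $V/\Lambda_0$.

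Let $I\subset[n]$ be non-empty with $|I|\le k$. The sum of the $\Lambda(i)$, $i\in I$, has dimension $k-3$, $k-1$ or $k$ according as $I$ meets none, one or several of the $E_j$. In each case this is at least $|I|$. By Rado's theorem, general position holds on a dense open subset $\mathcal O$ of the vector space $\prod_i\Lambda(i)$.

Since $\mathcal O$ is irreducible, it is enough to show that a system $(T;B_1,B_2,B_3)$ with $s\ge2$ which is dependent on all of $\mathcal O$ has the form $(T_0;E_{j_1},E_{j_2},E_{j_3})$. Fix a point of $\mathcal O$ and an index $i\in B_3$. The space $Y=\spn{T\cup B_1}\cap\spn{T\cup B_2}$ has dimension $|T|+1$, and dependency means that $Y\subset\spn{T\cup B_3}$. On the other hand $Y\not\subset\spn{T\cup (B_3\setminus i)}$, because the $k$ forms indexed by $T\cup B_1\cup (B_3\setminus i)$ are independent. Thus
\[
\spn{T\cup B_3}=Y+\spn{T\cup (B_3\setminus i)} .
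\]
The right hand side does not involve $\alpha_i$. Moving $\alpha_i$ alone in a dense subset of $\Lambda(i)$, we conclude that $\Lambda(i)\subset\spn{T\cup B_3}$. By symmetry,
\begin{equation}\label{contain}
\Lambda(i)\subset\spn{T\cup B_a}\qquad\text{for } i\in B_a,\ a=1,2,3.
\end{equation}
Since $|T\cup B_a|=k+1-s\le k-1$, the space $\spn{T\cup B_a}$ contains no $\alpha_l$ with $l\notin T\cup B_a$. Every $\Lambda(i)$ contains $\Lambda_0$, so (\ref{contain}) gives $T_0\subset T\cup B_a$ for all $a$. Hence $T_0\subset T$. As $|T|=k+1-2s\le k-3$, we get $T=T_0$ and $s=2$. Finally, if $i\in B_a\cap E_j$, then (\ref{contain}) gives $E_j\subset B_a$, so $B_a=E_j$.
\end{proof}

In particular, $\Sigma_k(\LL)\to\Real(\LL)$ is smooth and surjective with connected fibers. The Mn\"ev--Sturmfels theorem (\cite{Mn}, see also \cite{LV}) states that every singularity of a variety defined over $\mathbb Q$ occurs, up to smooth factors, on some $\Real(\LL)$. We deduce:

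\begin{corollary}
For each fixed $k\ge3$, every singularity of a variety defined over $\mathbb Q$ occurs, up to smooth factors, on a locus of general position arrangements in $\CC^k$ whose discriminantal arrangements have prescribed codimension two strata.
\end{corollary}

\subsection{The Gale transform for $n=k+3$}\label{gale}
Let $q_1,\dots,q_n\in\CC^3$ represent points of $\PP^2$, no three on a line. We call the lines joining two of them \emph{chords}. The subspace of $\CC^n$ defined by the $q_i$ is admissible for $k=n-3$ and has dimension $n-k$. By Lemma \ref{extend} it equals $R(\A)$ for some $\A$, and its minimal lines are spanned by the equations of the chords. So the complement of $\B(n,n-3,\A)$ is $\CC^{n-3}\times U$, where $U\subset\CC^3$ is the complement of the cone over all the chords. This is Falk's description \cite{Fa}; the $q_i$ are the Gale transform of the $\alpha_i$.

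Now let $n=2N$. Theorem \ref{universal} for $k=3$ says that, for a generic choice of points $q_{2j-1},q_{2j}\in\ell_j$, no three points are collinear, and three chords with pairwise disjoint ends are concurrent only if they are concurrent lines of $\LL$. Chords through a point other than the $q_i$ have pairwise disjoint ends. So the points of multiplicity at least $3$ of the arrangement of chords are exactly
\begin{itemize}
\item the points $q_i$, of multiplicity $n-1$, and
\item the points of multiplicity at least $3$ of $\LL$, through which no further chord passes.
\end{itemize}
Hence the intersection lattice of the resulting arrangement $\B(2N,2N-3,\A)$ depends only on the intersection lattice of $\LL$.

\section{Fundamental groups of the complements}\label{pisec}

We shall use two known results. The first is Rybnikov's theorem \cite{Ry} (see also \cite{ACCM}). There are arrangements $\LL,\LL'$ of $13$ lines in $\PP^2$ with the same concurrent triples, such that the fundamental groups $\Gamma,\Gamma'$ of their complements satisfy $\Gamma/\gamma_4\Gamma\not\simeq\Gamma'/\gamma_4\Gamma'$. Here $\gamma_i$ denotes the lower central series. These arrangements have only double and triple points, and every line contains a triple point.

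The second concerns the fundamental group $G$ of the complement of a central arrangement in $\CC^3$. The group $H^1(G,\ZZ)$ has a basis indexed by the projective lines of the arrangement and dual to their meridians. The \emph{resonance variety} is the set of $\xi\in H^1(G,\CC)$ such that $\xi\cup\eta=0$ for some $\eta\notin\CC\xi$. Its irreducible components are linear subspaces. A point of multiplicity $m\ge3$ gives a component of dimension $m-1$, formed by the combinations of the lines through it with coefficient sum zero \cite{Fa2,LY}. All other components have dimension at most $4$ \cite{PY}.

\begin{theorem}\label{pi1}
There are general position arrangements $\A,\A'$ of $26$ hyperplanes in $\CC^{23}$ such that $\B(26,23,\A)$ and $\B(26,23,\A')$ have isomorphic intersection lattices, while the fundamental groups of their complements are not isomorphic.
\end{theorem}

\begin{proof}
Apply the construction of subsection \ref{gale} to $\LL$ and $\LL'$. The two intersection lattices are isomorphic. Let $G=\pi_1(U)$ and $G'=\pi_1(U')$ be the fundamental groups. Forgetting the additional chords and projectivizing gives homomorphisms $p:G\to\Gamma$ and $p':G'\to\Gamma'$. As in \cite{Ry,ACCM}, we shall control an isomorphism through its action on the first cohomology.

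\emph{Step 1: the points $q_i$ can be chosen so that $p$ and $p'$ have sections.} Let $\widehat U\supset U$ be the complement of the cone over $\LL$, so that $\pi_1(\widehat U)=\Gamma\times\ZZ$. Let $z$ be a generic linear form on $\CC^3$, and let $\Omega$ be a large closed ball in the plane $\{z=1\}$. By the Zariski--Lefschetz theorem \cite{HL}, $\pi_1(\Omega\cap\widehat U)\to\pi_1(\widehat U)$ is an isomorphism.

The $13$ points $\ell_j\cap\{z=0\}$ are distinct. Choose the generic points $q_{2j-1},q_{2j}$ close to $\ell_j\cap\{z=0\}$. Then each chord other than the $\ell_j$ is close to the line $\{z=0\}$, so it misses $\Omega$. Hence $\Omega\cap\widehat U\subset U\subset\widehat U$, and this yields a homomorphism $\iota:\Gamma\to G$ with $p\iota=\mathrm{id}$. We do the same for $\LL'$.

\emph{Step 2: the action of an isomorphism on cohomology.} Suppose that $\varphi:G\to G'$ is an isomorphism. In both cohomology groups, denote by $e_{ab}$ the basis element of the chord through the $a$-th and $b$-th points. Let $W$ be the space of combinations with coefficient sum zero, and let $W_a\subset W$ consist of those which involve only chords through the $a$-th point. The $W_a$ span $W$. They have dimension $24$, and they are the only resonance components of dimension greater than $4$. Hence $\varphi^*W_a=W_{\sigma(a)}$ for a permutation $\sigma$ of $[26]$.

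Let $\sigma$ act by $e_{ab}\mapsto e_{\sigma(a)\sigma(b)}$, and put $\theta=\sigma^{-1}\varphi^*$. Then $\theta$ preserves every $W_a$. For distinct $a,b,f$ we have
\begin{equation}\label{triangle}
e_{ab}-e_{af}=(e_{ab}-e_{bf})+(e_{bf}-e_{af}).
\end{equation}
Comparing supports, we see that this vector spans $W_a\cap(W_b+W_f)$. So it is an eigenvector of $\theta$. The relations $(e_{ab}-e_{af})+(e_{af}-e_{ag})=e_{ab}-e_{ag}$ among pairwise independent eigenvectors show that $\theta$ is a scalar on $W_a$. By (\ref{triangle}) the scalar does not depend on $a$. It equals $\pm1$, since $\theta$ is an automorphism of the integral cohomology. Thus $\varphi^*=\pm\sigma$ on $W$.

Three chords with basis elements $e,e',e''$ are concurrent if and only if $(e-e')\cup(e-e'')=0$, by the Orlik--Solomon relations \cite{OT}. So $\sigma$ takes concurrent triples of chords with pairwise disjoint ends to triples of the same kind. By subsection \ref{gale}, and since every line of $\LL$ and $\LL'$ contains a triple point, the chords occurring in such triples are exactly those with ends $E_1,\dots,E_{13}$. Hence $\sigma$ permutes these pairs. The images of $p^*$ and $p'^*$ consist of the integral vectors of $W$ supported on these $13$ chords. Therefore
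\begin{equation}\label{match}
\varphi^*p'^*H^1(\Gamma',\ZZ)=p^*H^1(\Gamma,\ZZ).
\end{equation}

\emph{Step 3: conclusion.} Let $\psi=p'\varphi\iota:\Gamma\to\Gamma'$. Since $p'^*$ is injective and $\iota^*p^*=\mathrm{id}$, equation (\ref{match}) shows that $\psi$ induces an isomorphism on $H^1(\,\cdot\,,\ZZ)$. The abelianizations are free, so $\psi$ induces an isomorphism between them. Hence it induces a surjection $\Gamma/\gamma_4\Gamma\to\Gamma'/\gamma_4\Gamma'$. The same argument for $\varphi^{-1}$ gives a surjection in the opposite direction. A surjective endomorphism of a finitely generated nilpotent group is injective, so the two quotients are isomorphic. This contradicts Rybnikov's theorem.
\end{proof}

\end{document}
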